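\documentclass[reprint,aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\worm}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of rapid mixing for the Ising worm algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Collevecchio, Garoni, Hyndman and Tokarev that the worm algorithm for the zero-field Ising
ferromagnet mixes rapidly on every finite connected graph and at every temperature. The proof needs no flow theorem and no cycle
decomposition, and on graphs with $n$ vertices it improves their original bound by a factor of order $n^4$.
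\end{abstract}
\maketitle

A Monte Carlo simulation of a spin system can be trusted only once its Markov chain is close to equilibrium. Proofs that this happens
quickly at every temperature are rare, so it is worth knowing how little they require.

Three well-known chains for the zero-field Ising ferromagnet work with bonds: the cluster algorithm of Swendsen and Wang~\cite{SW}, the
single-bond algorithm of Sweeny~\cite{Sweeny}, and the \emph{worm} algorithm of Prokof'ev and Svistunov (PS)~\cite{PS}. The last of these
moves two defects through the graphs of the high-temperature expansion, and it performs very well in numerical tests~\cite{DGS}.

Collevecchio, Garoni, Hyndman and Tokarev~\cite{CGHT14} proved that the PS algorithm is rapidly mixing, using the canonical paths of Jerrum
and Sinclair~\cite{JS}. They split the difference of two states into a path and an ordered list of oriented cycles, bound the congestion of
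the resulting routes, and apply a flow theorem adapted from~\cite{JSV}. Their later article~\cite{CGHT16} uses a flow theorem of
Schweinsberg~\cite{Schweinsberg} instead, and bounds the relaxation time by $4\Delta mn^4$ on graphs with $n$ vertices, $m$ edges and
maximum degree $\Delta$. That is the simplest earlier proof we know.

Canonical paths also underlie the analysis of weighted worm processes~\cite{GoldbergJerrum,TBP}, of related chains for parity
constraints~\cite{McQuillan}, and of the other two algorithms~\cite{GuoJerrum}. Feng, Guo and Zhang~\cite{FGZ} recently treated the
single-bond algorithm without congestion estimates, by flipping cycles in the difference of two samples. Their argument relies on the
monotonicity of that chain.

In this Letter, we prove the theorem of~\cite{CGHT14} directly. The idea is to hold fixed the difference of two independent configurations.
Their joint weight then does not depend on the edges where they differ, and a single sequence of moves, translated by the even subgraphs,
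joins all such pairs without using any transition twice. The remaining sum over differences is one Ising expectation. The only result we
quote is the textbook bound~\eqref{standard}.

Let $P$ be an irreducible transition matrix on a finite set, reversible with respect to $\pi$. Its \emph{mixing time} $\mix(\delta)$, for
$\delta\in(0,1)$, is the least $t$ such that $P^t(s,\cdot)$ is within total variation distance $\delta$ of $\pi$ for every $s$. Its
\emph{relaxation time} $\rel$, or inverse spectral gap, is the least constant such that $\Var_\pi f\le\rel\,\sE(f)$ for all real $f$, where
\[
\sE(f)=\frac12\sum_{s,s'}\pi(s)P(s,s')\,[f(s)-f(s')]^2 .
\]
If $P$ is \emph{lazy}, meaning that $P(s,s)\ge1/2$ for all $s$, then~\cite{LPW}
\begin{equation}
\mix(\delta)\le\left\lceil \rel\log\frac{1}{\delta\,\pi_{\min}}\right\rceil,\qquad \pi_{\min}=\min_s\pi(s).
\label{standard}
\end{equation}

Let $G=(V,E)$ be a finite connected graph with $n\ge2$ vertices, $m$ edges, degrees $d(v)$ and maximum degree $\Delta$, and let
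$x=\tanh\beta\in(0,1)$. We write $+$ for symmetric difference and omit the braces around singletons. For $A\subseteq E$, let $\partial A$ be
the set of vertices of odd degree in $(V,A)$, so that $\partial(A+B)=\partial A+\partial B$. Put $\C_k=\{A\subseteq E:|\partial A|=k\}$ and
$Z_0=\sum_{F\in\C_0}x^{|F|}$.

The Ising weight of $\sigma\in\{\pm1\}^V$ is proportional to $\prod_{uv\in E}(1+x\sigma_u\sigma_v)$. Write $\sigma_W=\prod_{v\in W}\sigma_v$
and $M=\sum_v\sigma_v$. Expanding the product and summing over $\sigma$ gives the high-temperature expansion
\begin{equation}
\sum_{B:\,\partial B=W}x^{|B|}=Z_0\,\langle\sigma_W\rangle,\qquad W\subseteq V.
\label{expansion}
\end{equation}

The PS algorithm has state space $\worm=\C_0\cup\C_2$ and samples from
\[
\pi(A)=\frac{\psi(A)\,x^{|A|}}{Z},\qquad
\psi(A)=\begin{cases}n,&A\in\C_0,\\ 2,&A\in\C_2,\end{cases}
\]
where $Z$ is the normalizing constant. Note that $\psi(A)$ counts the ordered pairs $(u,v)\in V^2$ with $\partial A=u+v$.

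\begin{algorithm}[PS algorithm, in the version of~\cite{CGHT14}]
In state $A$, draw $u$ uniformly from $V$ if $A\in\C_0$, and from $\partial A$ if $A\in\C_2$. Draw a uniform neighbour $v$ of $u$ and put
$A'=A+uv$. Move to $A'$ with probability $\frac12\min(1,\rho\,x^{|A'|-|A|})$, where $\rho=d(u)/d(v)$ if $A,A'\in\C_2$ and $\rho=1$
otherwise. With the remaining probability, stay at $A$.
\end{algorithm}

We prove the following.

\begin{theorem}\label{main}
For every finite connected graph with $n\ge2$ and all $x,\delta\in(0,1)$, the PS algorithm satisfies
\begin{align}
\rel&\le 2\Delta m\,\langle M^2\rangle\le 2\Delta mn^2,\label{rel bound}\\
\mix(\delta)&\le 2\left(\log\frac4x-\frac{\log\delta}{m}\right)\Delta n^2m^2 .\label{mix bound}
\end{align}
\end{theorem}

\noindent Theorem~1 of~\cite{CGHT14} is the bound
\[
\mix(\delta)\le\frac1{2x}\left(\log\frac8x-\frac{\log\delta}{m}\right)\!\left(3+\frac1{mx}\right)\Delta n^6m^2 .
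\]
Its right side exceeds that of~\eqref{mix bound} by a factor of at least $3n^4/4$, so it follows from Theorem~\ref{main}.

To prove Theorem~\ref{main}, fix $f:\worm\to\RR$. Call $(A,e)$ a \emph{deletion} if $e\in A$ and both $A$ and $A+e$ lie in $\worm$, and put
$\nabla f(A,e)=f(A)-f(A+e)$. Sums over $(A,e)$ run over all deletions.

We first read off the transition weights. Suppose that $A$ and $A'=A+uv$ lie in $\worm$. Either one of them is in $\C_0$ and the other has
odd vertices $u,v$, or both are in $\C_2$ and we may take $u\in\partial A$ and $v\in\partial A'$. In these two cases $2Z\pi(A)P(A,A')$ equals
\[
\left(\frac1{d(u)}+\frac1{d(v)}\right)x^{|A\cup A'|}
\quad\text{and}\quad
\min\left(\frac{x^{|A|}}{d(u)},\frac{x^{|A'|}}{d(v)}\right),
\]
respectively. Both expressions are unchanged when $(A,u)$ and $(A',v)$ are exchanged, so the chain is reversible. Both are at least
$x^{|A\cup A'|}/\Delta$, so
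\begin{equation}
\sum_{(A,e)}x^{|A|}\,\nabla f(A,e)^2\le 2\Delta Z\,\sE(f).
\label{energy}
\end{equation}

Now fix a difference $D\in\worm$. The joint weight of $A$ and $A+D$ is
\[
w_D(A):=x^{|A|}x^{|A+D|}=x^{|D|+2|A\setminus D|},
\]
which does not change when edges of $D$ are flipped in $A$. We claim that
\begin{multline}
\sum_{F\in\C_0}w_D(F)\,[f(F+D)-f(F)]^2\\
\le m\sum_{(A,e)}w_D(A)\,\nabla f(A,e)^2 .
\label{key}
\end{multline}
Every nonempty state admits a deletion: remove an edge at an odd vertex if there is an odd vertex, and any edge otherwise. Hence there are
states $\emptyset=D_0\subset D_1\subset\dots\subset D_k=D$ in $\worm$, with $D_j=D_{j-1}+e_j$ and $k\le m$. For $F\in\C_0$, each translate
$F+D_j$ lies in $\worm$ and has $w_D(F+D_j)=w_D(F)$. By the Cauchy--Schwarz inequality,
\[
[f(F+D)-f(F)]^2\le k\sum_{j=1}^k[f(F+D_j)-f(F+D_{j-1})]^2 .
\]
Multiply by $w_D(F)$ and sum over $F\in\C_0$. Each unordered pair $\{F+D_{j-1},F+D_j\}$ gives the term of one deletion in~\eqref{key}, and no
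pair occurs twice. Indeed, the pair determines $e_j$, hence $j$, hence $\{F,F+e_j\}$, and only one of these last two sets is in $\C_0$. This
proves~\eqref{key}.

It remains to sum over $D$. For any $A\subseteq E$, substituting $B=A+D$ and using~\eqref{expansion} gives
\begin{align}
\sum_{D\in\worm}\psi(D)\,x^{|A+D|}
&=\sum_{u,v\in V}\ \sum_{B:\,\partial B=\partial A+u+v}x^{|B|}\notag\\
&=Z_0\langle\sigma_{\partial A}M^2\rangle\le Z_0\langle M^2\rangle .
\label{sum}
\end{align}
The variance of $f$ is at most its mean square distance from any constant. Take the constant to be $f(F)$, average over $F\in\C_0$ with
weights $x^{|F|}/Z_0$, and write a general state as $F+D$. Since $\psi(F+D)=\psi(D)$, we obtain
\begin{align*}
&ZZ_0\Var_\pi f\\
&\quad\le\sum_{D\in\worm}\psi(D)\sum_{F\in\C_0}w_D(F)\,[f(F+D)-f(F)]^2\\
&\quad\le m\sum_{(A,e)}x^{|A|}\,\nabla f(A,e)^2\sum_{D\in\worm}\psi(D)\,x^{|A+D|}\\
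&\quad\le 2\Delta m\,\langle M^2\rangle\,ZZ_0\,\sE(f),
\end{align*}
by~\eqref{key}, and then by~\eqref{sum} and~\eqref{energy}. As $|M|\le n$, this is~\eqref{rel bound}.

The chain is lazy, and it is irreducible because deletions lead from every state to $\emptyset$. From $2\le\psi\le n\le m+1\le2^m$ we get
$Z\le4^m$ and $\pi_{\min}\ge2(x/4)^m$. Now~\eqref{standard} gives~\eqref{mix bound}. The factor $2$ in the bound on $\pi_{\min}$ absorbs the
rounding, since $2\Delta mn^2\log2\ge1$. The proof of Theorem~\ref{main} is complete.\hfill$\square$

\medskip
As a consequence, the approximation schemes of~\cite{CGHT14} for the susceptibility and the two-point function can be run with the smaller
number of steps per sample given by~\eqref{mix bound}. Holding $D$ fixed also shows how to remove the factor $m$, if one is willing to
decompose $D$ into cycles. This refinement plays no part in the proof above.

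\begin{theorem}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, $\rel\le16\Delta n^2$.
\end{theorem}

To see this, fix $u,v\in V$ and $D$ with $\partial D=u+v$. For $R\in\worm$ with $R\subseteq D$, put
\[
S(R)=\sum_{F\in\C_0}w_D(F)\,[f(F+R)-f(F)]^2 .
\]
Say that a deletion is \emph{rooted} at $r\in V$ if each of its two states either lies in $\C_0$ or has $r$ as an odd vertex. A deletion has
at most two roots. Let $h(r,e)$ be the sum of $w_D(A)\nabla f(A,e)^2$ over the deletions of the edge $e$ that are rooted at $r$.

If $R$ is a path starting at $r$, or a cycle through $r$, list its edges in order from $r$. The argument for~\eqref{key} then gives
$S(R)\le|R|\sum_{e\in R}h(r,e)$. For a cycle we average over its $|R|$ vertices, and get $S(R)\le\sum_{r\in V}\sum_{e\in R}h(r,e)$.

Next, $S(R+R')\le S(R)+S(R')$ whenever $R,R'\subseteq D$ lie in $\C_0$. Indeed, the translations $T,T'$ by $R,R'$ are commuting self-adjoint
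involutions of $\ell^2(\C_0,w_D)$, so that $S(R)=2\langle f,(1-T)f\rangle$ and
\[
S(R)+S(R')-S(R+R')=\tfrac12\|(1-T)(1-T')f\|^2\ge0 .
\]
Split $D$ into a path $R_0$ from $u$ to $v$, empty if $u=v$, and edge-disjoint cycles. Pass from $F$ to $F+D$ through $F+D+R_0$. Translation
by $D+R_0$ preserves $\C_0$ and $w_D$, so
\begin{align*}
S(D)&\le2S(R_0)+2S(D+R_0)\\
&\le2n\sum_{e\in E}h(u,e)+2\sum_{r\in V}\sum_{e\in E}h(r,e).
\end{align*}
Sum this over all $D$ with $\partial D=u+v$, for which~\eqref{expansion} gives $\sum_Dw_D(A)\le Z_0x^{|A|}$, and then over $u$ and $v$. As
before, the left side sums to at least $ZZ_0\Var_\pi f$. Each of the two terms on the right sums to at most
$4n^2Z_0\sum_{(A,e)}x^{|A|}\nabla f(A,e)^2$. Theorem~\ref{sharp} now follows from~\eqref{energy}.\hfill$\square$

\medskip
We end with two remarks. The first concerns what is borrowed. The sequences $F+D_j$ are canonical paths in the sense of Jerrum and
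Sinclair~\cite{JS}, to whom the complementary configuration $A+D$ and the conservation of the joint weight are also due. Comparing a general
state with an even one is taken from~\cite{CGHT14,CGHT16}, following~\cite{JSV,Schweinsberg}, as is the use of~\eqref{expansion} to control
defects. Translating one path around a group is familiar from the diameter bound for Cayley graphs~\cite{DSC}. In Theorem~\ref{sharp}, the
subadditivity of $S$ is Enflo's inequality for the cube~\cite{Enflo}, and switching the pieces of a difference one at a time appears in
recent work such as~\cite{CFJMYZ,FGZ,LiuMeng,GS}.

What is new in the proof of Theorem~\ref{main} is to sum over $F$ at fixed $D$, and to attach the factor $\psi$ to $D$. At fixed $D$ the
paths share no transition, and any sequence of deletions will do. This replaces the flow theorem, the ordering of subgraphs and the
decomposition into oriented cycles, which both~\cite{CGHT14} and~\cite{CGHT16} use. The sum over $D$ is then evaluated exactly
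by~\eqref{sum}. This replaces the auxiliary measure on four-defect configurations in~\cite{CGHT14} and its comparison with $\pi$, and no
estimate of $\pi(\C_2)/\pi(\C_0)$ is needed.

Second, on boxes in $\ZZ^d$ Theorems~\ref{main} and~\ref{sharp} give $\rel=O(n^3)$ and $\rel=O(n^2)$, compared with $O(n^7)$
in~\cite{CGHT14} and $O(n^5)$ in~\cite{CGHT16}. The exponent $2$ cannot be lowered in a bound valid for all temperatures and all graphs of
bounded degree. If $G$ is a path and $x\to1$, then $\pi$ tends to the law of the segment between two independent uniform vertices, so
$f(A)=|A|$ has variance of order $n^2$ while $\sE(f)\le1/4$. Our bounds do not determine the true exponent at the critical point of $\ZZ^3$.

\begin{thebibliography}{99}
\bibitem{SW} R.~H. Swendsen and J.-S. Wang, Phys. Rev. Lett. \textbf{58}, 86 (1987).
\bibitem{Sweeny} M. Sweeny, Phys. Rev. B \textbf{27}, 4445 (1983).
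\bibitem{PS} N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 160601 (2001).
\bibitem{DGS} Y. Deng, T.~M. Garoni, and A.~D. Sokal, Phys. Rev. Lett. \textbf{99}, 110601 (2007).
\bibitem{CGHT14} A. Collevecchio, T.~M. Garoni, T. Hyndman, and D. Tokarev, arXiv:1409.4484 (2014).
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989); \textbf{22}, 1087 (1993).
\bibitem{JSV} M. Jerrum, A. Sinclair, and E. Vigoda, J. ACM \textbf{51}, 671 (2004).
\bibitem{CGHT16} A. Collevecchio, T.~M. Garoni, T. Hyndman, and D. Tokarev, J. Stat. Phys. \textbf{164}, 1082 (2016); arXiv:1509.03201.
\bibitem{Schweinsberg} J. Schweinsberg, Random Struct. Algorithms \textbf{20}, 59 (2002).
\bibitem{GoldbergJerrum} L.~A. Goldberg and M. Jerrum, arXiv:1810.05830 (2018).
\bibitem{TBP} Z. Tobias, N.~P. Breuckmann, and B. Placke, arXiv:2603.05428 (2026).
\bibitem{McQuillan} C. McQuillan, arXiv:1301.2880 (2013).
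\bibitem{GuoJerrum} H. Guo and M. Jerrum, Ann. Appl. Probab. \textbf{28}, 1292 (2018).
\bibitem{FGZ} W. Feng, H. Guo, and Y. Zhang, arXiv:2609.26197 (2026).
\bibitem{LPW} D.~A. Levin, Y. Peres, and E.~L. Wilmer, \emph{Markov Chains and Mixing Times} (American Mathematical Society, Providence, 2009), Chaps.~12 and~13.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Probab. \textbf{21}, 2131 (1993).
\bibitem{Enflo} P. Enflo, Ark. Mat. \textbf{8}, 103 (1969).
\bibitem{CFJMYZ} X. Chen, W. Feng, Z. Ju, T. Miao, Y. Yin, and X. Zhang, arXiv:2504.02740 (2025).
\bibitem{LiuMeng} C. Liu and B. Meng, arXiv:2610.26803 (2026).
\bibitem{GS} A. Galanis and D. \v{S}tefankovi\v{c}, arXiv:2611.08416 (2026).
\end{thebibliography}

\end{document}
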